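\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\tor}{\mathrm{tor}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\pr}{par}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Br}{Br}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}[definition]{Theorem}
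\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}

\title[Rational torsion of generalised modular Jacobians]{The full rational torsion of generalised modular Jacobians of arbitrary level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J_0(N)_{\mathbf m}$ be the generalised Jacobian of $X_0(N)$ whose modulus is the sum of the cusps. We decompose $J_0(N)_{\mathbf m}(\Q)_{\tor}$ into cyclic groups of explicit orders, for every $N$ and with no prime inverted. The $2$-primary part is governed by linear relations between quaternion algebras built from the prime factors of $N$. This completes results of Yamazaki--Yang, Wei--Yamazaki and Curc\'o-Iranzo.
\end{abstract}

\maketitle

\section{Introduction}

Let $N$ be a positive integer, let $X_0(N)$ be the modular curve over $\Q$ attached to $\Gamma_0(N)$, and let $J_0(N)$ be its Jacobian. For each divisor $c$ of $N$, the cusps of level $c$ form one closed point $P_c$. Its residue field is $K_c=\Q(\zeta_{(c,N/c)})$, which contains $w(c)=\lcm(2,(c,N/c))$ roots of unity.

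The divisors of degree zero supported on the $P_c$ generate a subgroup $C(N)$ of $J_0(N)(\Q)_{\tor}$, whose structure was found by Yoo \cite{Y1}. The strong form of the generalised Ogg conjecture says that these two groups are equal. Mazur \cite{Ma} proved this for prime $N$, and many primary parts at composite level were treated in \cite{Lo,Ling,Oh,Y2}. A recent preprint of Najman, Nie, Wei, Zhu and Zou \cite{NNWZZ} proves it for all $N$.

Now let $\mathbf m=\sum_{c\mid N}P_c$, and let $J_0(N)_{\mathbf m}$ be the corresponding generalised Jacobian \cite{Se}. Its rational torsion is an extension
\begin{equation}\label{eq:ext}
0\to\bigoplus_{c\mid N,\ c\neq1}\Z/w(c)\Z\to J_0(N)_{\mathbf m}(\Q)_{\tor}\to\ker\bd\to0,
\end{equation}
where $\bd$ is a connecting map defined on $J_0(N)(\Q)_{\tor}$. Yamazaki and Yang \cite{YY} showed that $\bd$ is injective on $C(N)$ when $N$ is a power of a prime $p\geq5$. They also found its kernel on $C(pq)$ when $p\equiv q\equiv1\pmod{12}$. For squarefree $N$, Wei and Yamazaki \cite{WY} determined the torsion away from $2$ and $3$, and at $3$ if $3\nmid N$, and they gave generators of $C(N)\cap\ker\bd$. Curc\'o-Iranzo \cite{CI} determined the $l$-primary part for odd $N$ and odd primes $l$ with $l^2\nmid3N$.

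In each of these descriptions of the torsion, one end of \eqref{eq:ext} vanishes at the primes considered. In general both ends are present, and the extension need not split. We determine the whole group.

\begin{thmx}[Theorem \ref{thm:main}]\label{thm:A}
Let $N$ be any positive integer, and let $D_N^F$ be the set of divisors of $N$ with at least two prime factors. Then $\ker\bd\simeq\bigoplus_{d\in D_N^F}\Z/n(d)\Z$, and $J_0(N)_{\mathbf m}(\Q)_{\tor}$ is obtained from
\[
\bigoplus_{d\in\cB}\Z/2\kappa(d)n(d)\Z\ \oplus\bigoplus_{d\in D_N^F\setminus\cB}\Z/\kappa(d)n(d)\Z\ \oplus\bigoplus_{c\mid N,\ c\neq1}\Z\big/\tfrac{w(c)}{\kappa'(c)}\Z
\]
by cancelling $\#\cB$ direct summands $\Z/2\Z$. The integers $n(d)$, $\kappa(d)$, $\kappa'(c)$ and the set $\cB\subseteq D_N^F$ are given in Section~\ref{sec:not}. The set $\cB$ is determined by Legendre symbols between the prime factors of $N$. The integers $\kappa(d)$ and $\kappa'(c)$ divide $12$, and they equal $1$ unless $9\mid N$ or $16\mid N$.
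\end{thmx}

Most of the work concerns the prime $2$, where the answer is of a different kind from the earlier ones. Suppose for instance that $N$ is a product of $s$ distinct primes congruent to $1$ modulo $4$, and join two of them by an edge if they are non-residues of each other. If this graph has $k$ connected components, then
\[
\dim_{\F_2}J_0(N)_{\mathbf m}(\Q)[2]=2^{s+1}-2s-2+k
\]
(Corollary~\ref{cor:graph}). So for $s\geq 2$ this dimension is not determined by the residues of the primes modulo any fixed integer.

We also extend the theorem of \cite{CI} to moduli supported on only some of the cusps. Here we do not treat every prime.

\begin{thmx}[Theorem \ref{thm:moduli}]\label{thm:B}
Let $\mathbf n=\sum_{c\in\Sigma}P_c$ for a non-empty set $\Sigma$ of divisors of $N$, and let $l$ be an odd prime with $l^2\nmid N$. Then $J_0(N)_{\mathbf n}(\Q)[l^\infty]\simeq\bigoplus_d\Z/n_l(d)\Z$, where $d$ runs over $D_N^F$ and over the prime powers $p^j$ with $1\leq j\leq\val_p(N)+1-\#\val_p(\Sigma)$.
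\end{thmx}

We use \cite{NNWZZ} only through the equality $J_0(N)(\Q)_{\tor}=C(N)$. Without it, our proofs describe the torsion points lying above $C(N)$. We take from \cite{YY} the description of $\bd$ by leading coefficients of eta quotients, and from \cite{Y1} the tensor product formalism and the ordering of the primes. The bases in Lemma~\ref{lem:adapted} are modelled on the divisors $E(\boldsymbol f)$ of \cite{CI}. The main new step is to keep track of the roots of unity in the leading coefficients, which give the class of \eqref{eq:ext}, and to bring that class into diagonal form.

Section~\ref{sec:not} defines the quantities in the theorems, and Section~\ref{sec:cusp} describes $C(N)$ by lattices. Section~\ref{sec:gen} states the main theorem and some consequences. We compute leading coefficients in Section~\ref{sec:lead}, decompose $\ker\bd$ in Section~\ref{sec:ker}, and solve the extension problem in Section~\ref{sec:dec}. Section~\ref{sec:moduli} proves Theorem~\ref{thm:B}.

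\section{Notation}\label{sec:not}

\begin{notation}
We write $N=\prod p^{r_p}$, and $D_N$ for the set of divisors of $N$ other than $1$. Whenever a prime $l$ is fixed, we put $r=r_l$ and $h=\lfloor r/2\rfloor$. We write $x_+=\max(x,0)$ and $\ee(x)=e^{2\pi ix}$. For $x\in\Q^\times$, let $[x]_l$ be the $l$-part of the numerator of $x$. For odd $b>0$ prime to $a$, define $\epsilon(a,b)\in\Z/2\Z$ by $\left(\frac ab\right)=(-1)^{\epsilon(a,b)}$. Finally, $\langle a,b\rangle\in\Br(\Q)[2]$ is the class of the quaternion algebra with parameters $a$ and $b$.
\end{notation}

\begin{definition}\label{def:g}
For $p\mid N$ and $0\leq j\leq r_p$ put
\[
g_p(j)=\begin{cases}
p^{r_p-1}(p+1)&\text{if }j=0,\\
p-1&\text{if }j=1,\\
p^{\max(j,r_p-j)}(p^2-1)&\text{if }2\leq j<r_p,\\
p^2-1&\text{if }2\leq j=r_p.
\end{cases}
\]
For $p\nmid N$ put $g_p(0)=1$. For $d\in D_N$ and an odd prime $l$, let
\[
n_l(d)=\Big[\tfrac1{24}\prod_pg_p(\val_pd)\Big]_l.
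\]
\end{definition}

In the next two definitions $l=2$.

\begin{definition}\label{def:n2}
(a) Label the odd primes dividing $N$ as $p_1,\dots,p_s$, so that $\val_2(p_i-1)$ is non-decreasing and $\val_2(p_i+1)$ is non-increasing. This is possible because one of the two valuations is always $1$.

(b) Write $d\mid N$ as $d=Dd_1$, where $d_1$ is the product of the odd primes dividing $d$ exactly once. We call $D$ the \emph{type} of $d$. It is \emph{special} if $N$ is even and $D\in\{2,2^r\}$. Let $\nu=2$ if $D=1$, let $\nu=1$ if $D$ has exactly one prime factor, and let $\nu=0$ otherwise. Thus $d\in D_N^F$ if and only if $d_1$ has at least $\nu$ prime factors.

(c) Let $d\in D_N^F$. Go through the last $\nu$ prime factors $p$ of $d_1$, in the order of (a). The \emph{partner} of $p$ is the first $p_i$ that precedes $p$, does not divide $d$, and is not already a partner. If there is no such $p_i$, we call $p$ \emph{single}. Put
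\[
n_2(d)=\bigg[\frac{g_2(\val_2d)}{8}\prod_{p\mid d,\ p\text{ odd}}(p^2-1)\prod_{p\text{ single}}\frac1{p+1}\bigg]_2,
\]
except that $8$ is replaced by $4$ in the following two cases:
\begin{itemize}
\item[(E1)] $4\nmid N$, $d=p_1p_2$ and $p_1\not\equiv p_2\pmod4$;
\item[(E2)] $D$ is special, $p_1\equiv1\pmod4$, and $d_1$ is $p_1$ or $p_1p_2$.
\end{itemize}
Finally, $n(d)=\prod_ln_l(d)$.
\end{definition}

\begin{definition}\label{def:B}
(a) Let $f_0=1$ if $r\leq2$, let $f_0=r-1$ if $r\geq3$ is odd, and let $f_0=2$ if $r\geq4$ is even. For $d\in D_N^F$ and a prime $p\mid d$ put
\[
A_p=\begin{cases}
pp'&\text{if $p$ has a partner $p'$ with }\val_2(p'-1)=\val_2(p-1),\\
p&\text{for every other prime }p\mid d_1,\\
2&\text{if $p=2$ and }\val_2d=f_0,\\
1&\text{otherwise.}
\end{cases}
\]
If $16\mid N$, $p_1\equiv3\pmod4$ and $d=2^fp_1$, read $h$ in place of $f_0$ in this formula.

(b) Consider the $\F_2$-vector space $\Br(\Q)[2]\oplus\bigoplus\F_2\cdot[q^j]$, with one basis vector $[q^j]$ for each odd prime $q$ and each $2\leq j\leq r_q$. If $d$ has exactly two prime factors $p$ and $q$, put
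\[
\lambda(d)=\begin{cases}
\langle A_p,A_q\rangle&\text{if the odd part of $d$ is squarefree},\\
\epsilon(A_p,q)\,[q^j]&\text{if $q$ is odd and }j=\val_qd\geq2.
\end{cases}
\]
If $d$ has three or more prime factors, put $\lambda(d)=0$.

(c) List $D_N^F$ so that $n_2(d)$ is non-increasing. Let $\cB$ be the set of $d$ for which $\lambda(d)$ is not in the span of the earlier $\lambda(d')$. The number of $d\in\cB$ with a given value of $n_2(d)$ does not depend on how ties are broken.
\end{definition}

\begin{definition}\label{def:kappa}
We put $\kappa=\kappa_2\kappa_3$ and $\kappa'=\kappa_2'\kappa_3'$, where all values not listed below equal $1$. Throughout, $f$ ranges over $2\leq f<r$.

(a) Let $l=3$, and let $N_*$ be the product of the primes $p\mid N$ with $p\equiv2\pmod3$. Suppose that $9\mid N$ and $N_*>1$. Then $\kappa_3(3^fN_*)=3$, and $\kappa_3'(3^k)=3$ for $0<k<r$ with $k\neq h$. If $N_*$ is composite, then also $\kappa_3(N_*)=\kappa_3'(3^h)=3$.

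(b) Let $l=2$ and suppose that $16\mid N$. Let $H\subseteq(\Z/8\Z)^\times$ be generated by $p_1,\dots,p_s$.
\begin{itemize}
\item If $H=\{1,5\}$, then $\kappa_2(2^fp_1)=2$ for $f\notin\{f_0,h,h+1\}$, and $\kappa_2'(2^k)=2$ for $3\leq k\leq r-3$.
\item If $H=\{1,3\}$ or $\{1,7\}$, then $\kappa_2(2^fp_1)=4$ for $f\neq h$, and $\kappa_2'(2^k)=4$ for $2\leq k\leq r-2$.
\item If $\#H=4$, let $p_*$ be the first $p_i$ with $p_i\not\equiv1,p_1\pmod8$. Then $\kappa_2(2^fp_1)=2$ for $f\neq h$, $\kappa_2(2^fp_*)=2$ for $f\neq f_0$, and $\kappa_2'(2^k)=4$ for $2\leq k\leq r-2$.
\end{itemize}
\end{definition}

\section{$J_0(N)(\Q)_{\tor}$ and the cuspidal subgroup}\label{sec:cusp}

\subsection{The group $J_0(N)(\Q)_{\tor}$}
The following result reduces our problem to cuspidal divisors.

\begin{theorem}[{\cite[Theorem 1.1]{NNWZZ}}]\label{thm:ogg}
For every $N$ we have $J_0(N)(\Q)_{\tor}=C(N)$.
\end{theorem}

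\subsection{Cuspidal divisors and eta quotients}
Let $M_p$ be the free $\Z$-module on $e_0,\dots,e_{r_p}$, and let $M=M(N)=\bigotimes_pM_p$. We write elements of $M\otimes\Q$ as $\ba=(a_m)_{m\mid N}$, and we put $\eta^{\ba}=\prod_m\eta(m\tau)^{a_m}$. The \emph{degree} of a vector is the sum of its coordinates. For $v\in M_p$ we put $\pr(v)=\sum_jjv_j\bmod2$.

The \emph{marginal} $\ba^{(p)}\in M_p\otimes\Q$ has coordinates $a_j^{(p)}=\sum_{\val_pm=j}a_m$. We call $\ba$ \emph{balanced} if all its marginals vanish. With $N_c=\lcm(c,N/c)$, put
\[
\ord_c(\ba)=\frac{N_c}{24}\sum_{m\mid N}a_m\frac{(c,m)^2}{cm}.
\]

\begin{proposition}[{\cite[\S3.2]{Li}, \cite[\S3]{Y1}}]\label{prop:lig}
The map $\ba\mapsto\sum_c\ord_c(\ba)P_c$ is an isomorphism from $M\otimes\Q$ to $\bigoplus_c\Q P_c$, under which vectors of degree zero correspond to divisors of degree zero. The image of $\ba$ is a principal divisor if and only if $\ba\in M$, $\deg\ba=0$, both $\ord_1(\ba)$ and $\ord_N(\ba)$ are integers, and $\pr(\ba^{(p)})=0$ for all $p$. In that case it is the divisor of $\eta^{\ba}\in\Q(X_0(N))$.
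\end{proposition}

Let $L_\eta$ be the lattice of these $\ba$. The matrix of $(24\ord_c)_c$ is the tensor product of the matrices
\[
\Phi_p=\big(p^{\max(k,r_p-k)-|k-j|}\big)_{0\leq k,j\leq r_p}.
\]
Put $M_p'=\Phi_p^{-1}M_p$ and $M'=M'(N)=\bigotimes_pM_p'$. Then
\[
C(N)=L_{\mathrm{cusp}}/L_\eta,\qquad\text{where }L_{\mathrm{cusp}}=\{\ba\in24M':\deg\ba=0\}.
\]

\subsection{Local bases}
Whenever a prime $l$ is fixed, all lattices are tensored with $\Z_l$ without change of notation. For $0<j<r$ put
\[
z_j=(l-1)^{-2}\big((1+l^2)e_j-le_{j-1}-le_{j+1}\big)\in M_l.
\]
Then $\deg z_j=1$ and $z_j\equiv e_j\pmod l$. We define vectors $b_{p,0},\dots,b_{p,r_p}\in M_p$ as follows.
\begin{itemize}
\item If $p\neq l$, then $b_{p,j}=e_j-e_{j-2}$ for $j\geq2$. For odd $l$ we put $b_{p,0}=e_0+e_1$ and $b_{p,1}=e_0-e_1$. For $l=2$ we put $b_{p,0}=e_0$ and $b_{p,1}=u_p:=pe_0-e_1$.
\item If $p=l$, we write $b_j=b_{l,j}$. For $r\leq1$ we put $b_0=e_0$, and $b_1=e_1-e_0$ if $r=1$. For $r\geq2$ we put $b_0=z_1$, $b_1=e_0-z_1$, $b_r=e_r-z_1$, and $b_j=z_j-z_1$ for $2\leq j<r$.
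\item If $p=l=2$, we then subtract $b_{f_0}$ from each $b_j$ with $j\neq0,f_0$ and $\pr(b_j)=1$. After this, for $j\geq1$, we have $\pr(b_j)=1$ exactly when $j=f_0$.
\end{itemize}

\begin{lemma}\label{lem:bases}
The $b_{p,j}$ form a basis of $M_p$. If $l$ is odd or $p=l$, then the $b_{p,j}/g_p(j)$ form a basis of $M_p'$. If $l=2\neq p$, then $e_0$ and the $b_{p,j}/(p^2-1)$ with $j\geq1$ form a basis of $M_p'$. Moreover, $e_0$, $e_r$ and the $z_j/l^{\max(j,r-j)}$ form a basis of $M_l'$.
\end{lemma}

\begin{proof}
The first assertion is clear. Let $p\neq l$. Up to a unit, $\det\Phi_p$ equals $\det(p^{-|k-j|})=(1-p^{-2})^{r_p}$. Since $p^{-|k-j|}\equiv p^{k+j}\pmod{p^2-1}$, the matrix $\Phi_p$ kills $u_p$ and $e_j-e_{j-2}$ modulo $p^2-1$, and it kills $e_0\pm e_1$ modulo $p\pm1$. So the stated vectors lie in $M_p'$, and they span it by comparison of indices.

Let $p=l$. Then $\Phi_lz_j=\frac{l+1}{l-1}l^{\max(j,r-j)}e_j$. For $r\geq1$, the minor of $\Phi_l$ on the indices $0,r$ is the unit $l^{2r}-1$. This proves the last assertion. The $b_j$ are obtained from $e_0,z_j,e_r$ by subtracting vectors that are at least as divisible in $M_l'$, which proves the remaining one.
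\end{proof}

\section{The generalised Jacobians $J_0(N)_{\mathbf m}$}\label{sec:gen}

We recall the set-up of \cite[\S\S1.2, 2.2]{YY}. There is an exact sequence
\begin{equation}\label{eq:seq}
0\to\Big(\bigoplus_{c\mid N}K_c^\times\Big)\Big/\Q^\times\to J_0(N)_{\mathbf m}(\Q)\to J_0(N)(\Q)\to0.
\end{equation}
Its connecting map $\bd$ goes from $J_0(N)(\Q)_{\tor}$ to the tensor product of the first term with $\Q/\Z$. Put
\[
T=J_0(N)_{\mathbf m}(\Q)_{\tor},\qquad W=\Big(\bigoplus_{c\mid N}\tfrac1{w(c)}\Z/\Z\Big)\Big/\big\langle(\tfrac12,\dots,\tfrac12)\big\rangle\simeq\bigoplus_{c\in D_N}\tfrac1{w(c)}\Z/\Z.
\]
The function $\ee$ identifies $W$ with the torsion of the first term of \eqref{eq:seq}, and this gives \eqref{eq:ext}.

A \emph{leading term} at $P_c$ is an element of $\Q(X_0(N))^\times$ modulo the functions with value $1$ at $P_c$. The preimage of $C(N)$ in $J_0(N)_{\mathbf m}(\Q)$ is the group of tuples of leading terms at the $P_c$ whose divisor has degree zero, modulo the tuples coming from functions with cuspidal divisor. By Theorem~\ref{thm:ogg} this group contains $T$.

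\begin{theorem}\label{thm:main}
For every positive integer $N$ we have $\ker\bd\simeq\bigoplus_{d\in D_N^F}\Z/n(d)\Z$ and
\[
T\oplus(\Z/2\Z)^{\#\cB}\simeq\bigoplus_{d\in\cB}\Z/2\kappa(d)n(d)\Z\ \oplus\bigoplus_{d\in D_N^F\setminus\cB}\Z/\kappa(d)n(d)\Z\ \oplus\bigoplus_{c\in D_N}\Z\big/\tfrac{w(c)}{\kappa'(c)}\Z.
\]
\end{theorem}

\begin{proof}
We work at one prime $l$ at a time. The first isomorphism is given by Propositions~\ref{prop:kerodd} and~\ref{prop:ker2}. The second is proved in Section~\ref{ssec:odd} for odd $l$, and in Sections~\ref{ssec:two} and~\ref{ssec:16} for $l=2$.
\end{proof}

\begin{corollary}
Let $N=pq$ with $p,q$ distinct odd primes. Let $n$ be the numerator of $(p-1)(q-1)/24$ if $p\equiv q\pmod4$, and of $(p-1)(q-1)/12$ otherwise. Then
\[
T\simeq\begin{cases}
\Z/n\Z\oplus(\Z/2\Z)^3&\text{if }\left(\frac pq\right)=1,\\
\Z/2n\Z\oplus(\Z/2\Z)^2&\text{if }\left(\frac pq\right)=-1.
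\end{cases}
\]
\end{corollary}

\begin{proof}
We have $n(pq)=n$ and $\lambda(pq)=\langle p,q\rangle$. If $p\equiv q\equiv3\pmod4$, then $n$ is odd and the two groups agree. Otherwise $\langle p,q\rangle=0$ if and only if $\left(\frac pq\right)=1$.
\end{proof}

\begin{corollary}\label{cor:graph}
Let $N=p_1\cdots p_s$ with all $p_i\equiv1\pmod4$. Join $p_i$ and $p_j$ when $\left(\frac{p_i}{p_j}\right)=-1$, and let $k$ be the number of connected components of this graph. Then $\dim_{\F_2}T[2]=2^{s+1}-2s-2+k$.
\end{corollary}

\begin{proof}
Every $n(d)$ is even, so the dimension is $(2^s-s-1)+(2^s-1)-\#\cB$. The $\lambda(p_ip_j)$ are related to the $\langle p_i,p_j\rangle$ by a unitriangular matrix. The algebra $\langle p_i,p_j\rangle$ is ramified exactly at $p_i$ and $p_j$ if they are joined, and it is split otherwise. So $\#\cB$ is the rank $s-k$ of the incidence matrix of the graph over $\F_2$.
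\end{proof}

\begin{example}
For $N=35$, $39$ and $48$ the group $\ker\bd$ has order $2$. The group $T$ is, respectively,
\[
\Z/4\Z\oplus(\Z/2\Z)^2,\qquad(\Z/2\Z)^4,\qquad\Z/8\Z\oplus\Z/4\Z\oplus(\Z/2\Z)^7.
\]
For $N=48$ we have $n(6)=n(12)=n(48)=1$, $n(24)=2$, $\cB=\{12\}$ and $\kappa(24)=\kappa'(4)=4$.
\end{example}

\section{Leading coefficients and the map $\bd$}\label{sec:lead}

Fix $c\mid N$. The roots of unity in a leading coefficient depend on the uniformiser, so we need one that lies in $\Q(X_0(N))$. By partial fractions we can choose integers $x,y$ with $x/c+yc/N=1/N_c$, such that $x/c\in\Z_p$ if $2\val_pc\leq r_p$, and $yc/N\in\Z_p$ otherwise. Put
\[
t_c=j(\tau)^{-x}j(N\tau)^{-y}.
\]
Let $s(a,b)$ be the Dedekind sum, and put $\Pi(a,b)=\frac a{24b}-\frac12s(a,b)$. For $m\mid N$ write $m/c=m'/c'$ in lowest terms.

\begin{proposition}\label{prop:lead}
The function $t_c$ is a uniformiser at $P_c$. For $\ba\in L_\eta$, the leading term of $\eta^{\ba}$ at the cusp $1/c$ is $\varrho_c(\ba)\,\ee(\vartheta_c(\ba))\,t_c^{\ord_c(\ba)}$, where
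\[
\varrho_c(\ba)=\prod_m(m')^{-a_m/2},\qquad\vartheta_c(\ba)=\sum_ma_m\Pi(m',c')+\frac xc\ord_c(\ba).
\]
For $c=N$ the leading coefficient is $1$.
\end{proposition}

\begin{proof}
Put $\tau'=1/(1-c\tau)$. The cusp $1/c$ has width $N_c/c$, so $\ee(\tau'/N_c)$ is an analytic parameter there. Choose $\gamma=\left(\begin{smallmatrix}m'&*\\c'&b\end{smallmatrix}\right)\in\mathrm{SL}_2(\Z)$. Then $m\tau=\gamma z$ with $z=\tau'/(c'm')-b/c'$. Taking $m=1$ and $m=N$, we find $j(\tau)^{-1}\sim\ee((\tau'-1)/c)$ and $j(N\tau)^{-1}\sim\ee(c\tau'/N)$ as $\operatorname{Im}\tau'\to\infty$. Hence $t_c\sim\ee(\tau'/N_c-x/c)$. The transformation law of $\eta$ \cite[Theorem 3.4]{Ap} gives
\[
\eta(m\tau)\sim(-i\tau'/m')^{1/2}\,\ee\Big(\Pi(m',c')+\frac{\tau'}{24c'm'}\Big).
\]
The formula follows because $\deg\ba=0$. Finally, $t_N$ has the same leading term as $1/j$ at $P_N=\infty$, where the $q$-expansion of $\eta^{\ba}$ has leading coefficient $1$.
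\end{proof}

The formula for $\varrho_c$ makes sense on $M\otimes\Q$, and
\begin{equation}\label{eq:sigma}
\varrho_c(\ba)=\prod_pp^{-\sigma_p(\val_pc)/2},\qquad\text{where }\sigma_p(k)=\sum_j(j-k)_+\,a_j^{(p)}.
\end{equation}

\begin{proposition}\label{prop:L}
Let $L$ be the set of $\ba\in L_{\mathrm{cusp}}$ such that $\ba^{(p)}\in M_p$ and $\pr(\ba^{(p)})=0$ for all $p$, and such that $a_0^{(2)}$ and $a_{r_2}^{(2)}$ are even. Then $L\cap M=L_\eta$ and $\ker\bd=L/L_\eta$.
\end{proposition}

\begin{proof}
A point above the class of $\ba\in L_{\mathrm{cusp}}$ is represented by a tuple $(y_ct_c^{\ord_c(\ba)})_c$ with $y_c\in K_c^\times$ and $y_N=1$. It is torsion if and only if, for some $n\geq1$ with $n\ba\in L_\eta$, its $n$th power is the tuple of leading terms of $\eta^{n\ba}$. This means that every $y_c/\varrho_c(\ba)$ is a root of unity. So the class of $\ba$ lies in $\ker\bd$ if and only if $\varrho_c(\ba)\in\mu_\infty K_c^\times$ for all $c$, where $\mu_\infty$ is the group of all roots of unity.

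By \eqref{eq:sigma} it suffices to test $c=p^kN/p^{r_p}$, for which $\varrho_c(\ba)=p^{-\sigma_p(k)/2}$. This number lies in an abelian field only if $\sigma_p(k)\in\Z$. If $K_c\neq\Q$, that condition is sufficient, since $K_c$ contains $\sqrt{\pm p}$ or $1+i$. If $K_c=\Q$, the condition is that $\sigma_p(k)$ be even. The latter case occurs for $k=0,r_p$, and also for $k=1,r_p-1$ when $p=2$. Since $\sigma_p(r_p)=0$ and $\sigma_p(k-1)-\sigma_p(k)=\sum_{j\geq k}a_j^{(p)}$, these conditions define $L$. In particular $L_\eta\subseteq L\cap M$. The reverse inclusion follows from Proposition~\ref{prop:lig}.
\end{proof}

Now fix a prime $l$. Write $N=l^rN_0$, $c=l^kc_0$ and $m=l^jm_0$ with $l\nmid N_0c_0m_0$, and write $m_0/c_0=A/B$ in lowest terms. Put $F(i)=l^i$ for $i\geq0$, and $F(i)=3-l^i-l^{-i}$ for $i\leq0$. For odd $l$ put $Q(c,m)=0$. For $l=2$ put
\[
Q(c,m)=\frac{1-B}8+\frac{\epsilon(A,B)+(j+k)\epsilon(2,B)+(k-j)_+\,\epsilon(2,AB)}2\ \in\ \tfrac14\Z/\Z.
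\]

\begin{lemma}\label{lem:ded}
We have $\Pi(m',c')\equiv\dfrac{F(j-k)}{24AB}+Q(c,m)\pmod{\Z_l}$.
\end{lemma}

\begin{proof}
We use three classical facts for coprime $a,b>0$ \cite[Chapters 2, 3]{RG}. First, $2b\gcd(3,b)\,s(a,b)$ is an integer. Second, $12b\,s(a,b)\equiv b+1-2\left(\frac ab\right)\pmod8$ for odd $b$. Third, the reciprocity law reads $\Pi(a,b)+\Pi(b,a)=\frac18-\frac1{24ab}$.

If $l\nmid b$, the first two facts give, modulo $\Z_l$,
\[
\Pi(a,b)\equiv\frac a{24b}\quad(l\text{ odd}),\qquad\Pi(a,b)\equiv\frac a{24b}+\frac{1-b}8+\frac{\epsilon(a,b)}2\quad(l=2).
\]
The square of an $l$-adic unit is $1$ modulo $24\Z_l$. This settles the case $j\geq k$, where $m'=l^{j-k}A$ and $c'=B$.

If $j<k$, then $m'=A$ and $c'=l^{k-j}B$, and we apply reciprocity first. For odd $l$ this gives the result. For $l=2$ it gives
\[
\Pi(m',c')\equiv-\frac{2^{j-k}+2^{k-j}}{24AB}+\frac A8+\frac{\epsilon(B,A)+(k-j)\epsilon(2,A)}2.
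\]
Now use $\frac12\epsilon(B,A)\equiv\frac12\epsilon(A,B)+\frac18(A-1)(B-1)$ and $\frac{AB}8\equiv\frac3{24AB}$.
\end{proof}

Write
\[
\ba=e_0\otimes\ba_0+\sum_{0<j<r}z_j\otimes\ba_j+e_r\otimes\ba_r,\qquad\ba_j\in M(N_0)\otimes\Q,
\]
with a single term if $r=0$. For $v\in M(N_0)$ put $\omega(v)=\sum_mmv_m$. Let $L^+$ consist of the $\ba\in L$ with $\ba^{(p)}\in2M_p$ for all $p$. For odd $l$ we have $L^+=L$.

\begin{proposition}\label{prop:theta}
The map $L^+\to(\ker\bd)[l^\infty]$ lifts to a homomorphism $\mathfrak s\colon L^+\to T[l^\infty]$ with the following property. For $\ba\in L^+\cap M$, the element $-\mathfrak s(\ba)\in W[l^\infty]$ is the class of $\theta(\ba)=(\theta_c(\ba))_c$, where $\theta_c(\ba)\in\Q_l/\Z_l$ is as follows.
\begin{itemize}
\item[(a)] If $l\geq5$, then $\theta_c=0$.
\item[(b)] If $l=3$, then $\theta_c(\ba)=\pm\frac13\omega(\ba_k)$ for $0<k<r$, with a sign depending only on $c$. For $k=0$ and $k=r$ we have $\theta_c=0$.
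\item[(c)] If $l=2$, then $\theta_c(\ba)=\frac{c_0}8\sum_j\omega(\ba_j)+\sum_ma_mQ(c,m)$. The first sum is over $j<k$ if $k\leq h$, and over $j\leq k$ if $k>h$. Its terms with $j=0$ or $j=r$ vanish.
\end{itemize}
\end{proposition}

\begin{proof}
On $L^+$, before tensoring with $\Z_l$, the numbers $\varrho_c$ are rational by \eqref{eq:sigma}. So $\ba\mapsto(\varrho_c(\ba)t_c^{\ord_c(\ba)})_c$ is a lift to $T$, and it equals $-\vartheta$ on $L^+\cap M$.

Let $F_k$ be the linear form on $M_l$ with $F_k(e_j)=F(j-k)$ if $k\leq h$, and $F_k(e_j)=F(j-k)+l^{-|j-k|}$ if $k>h$. Let $\xi(v)=\sum_{m_0}v_{m_0}/(AB)$. Then $\xi$ is integral on $M'(N_0)$, and $\xi\equiv c_0\omega\pmod{24}$ on $M(N_0)$. Modulo $\Z_l$, the number $x/c$ is $0$ if $k\leq h$, and it is $1/N_c$ if $k>h$. So Lemma~\ref{lem:ded} gives
\[
\vartheta_c(\ba)\equiv\tfrac1{24}(F_k\otimes\xi)(\ba)+\sum_ma_mQ(c,m)\pmod{\Z_l}.
\]

For $\ba\in L$ we have $\ba_0,\ba_r\in24M'(N_0)$ by Lemma~\ref{lem:bases}. Also $F_k(e_0)$ and $F_k(e_r)$ lie in $l^{-\min(k,r-k)}\Z$. Hence the contributions of $\ba_0$ and $\ba_r$ to the first term define a homomorphism from all of $L$ to $l^{-\min(k,r-k)}\Z_l/\Z_l$. We add these homomorphisms to the lift, call the result $\mathfrak s$, and let $\theta_c$ be the remaining part of $\vartheta_c$. Finally,
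\[
F_k(z_j)=\begin{cases}3&\text{if }j<k,\\0&\text{if }j>k,\end{cases}\qquad
F_k(z_k)=\begin{cases}(l-2)/(l-1)&\text{if }k\leq h,\\(2l-1)/(l-1)&\text{if }k>h.\end{cases}
\]
This gives the three formulas. In (c) the terms $j=0,r$ may be included, because $\omega(\ba_0)$ and $\omega(\ba_r)$ are divisible by $8$.
\end{proof}

At $c=N$ nothing was removed from $\vartheta_c$. Therefore
\begin{equation}\label{eq:infty}
\theta_N=0.
\end{equation}

\section{The kernel of $\bd$}\label{sec:ker}

By Proposition~\ref{prop:L}, the group $(\ker\bd)[l^\infty]$ is the image of $L$ in $M\otimes\Q_l/\Z_l$.

\subsection{Odd primes}
For odd $l$ and $d\mid N$, put $\bE_d=\bigotimes_pb_{p,\val_pd}$.

\begin{proposition}\label{prop:kerodd}
For odd $l$, the group $(\ker\bd)[l^\infty]$ is the direct sum, over $d\in D_N^F$, of the cyclic groups of order $n_l(d)$ generated by $\bE_d/n_l(d)$. The same holds for $C(N)[l^\infty]$, with $d$ running over $D_N$.
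\end{proposition}

\begin{proof}
By Lemma~\ref{lem:bases}, the $\bE_d$ form a basis of $M$, and the $\bE_d/\prod_pg_p(\val_pd)$ form a basis of $M'$. The degree of $b_{p,j}$ is a unit for $j=0$ and is zero otherwise. So if $\ba=\sum x_d\bE_d$, then $\deg\ba$ is a unit multiple of $x_1$, and $\ba^{(p)}$ is a unit multiple of $\sum_jx_{p^j}b_{p,j}$. Thus $L_{\mathrm{cusp}}$ is cut out of $24M'$ by $x_1=0$, and $L$ by the further conditions $x_{p^j}\in\Z_l$.
\end{proof}

\subsection{The prime $2$}
Let $l=2$. Fix a type $D$, and let $P$ be the set of odd primes dividing $N$ but not $D$. Let $\cM$ be the tensor product of the lattices $\Z_2e_0\oplus\Z_2u_p$ for $p\in P$. Writing $1$ for $e_0$, we regard $\cM$ as the lattice of multilinear polynomials in the $u_p$ over $\Z_2$. Let $\cM'$ be the lattice of multilinear polynomials over $\Z_2$ in the variables $y_p=u_p/(p^2-1)$.

The degree of a vector $v\in\cM\otimes\Q$ is the value of this polynomial at the point $u_p=p-1$ ($p\in P$). Let $\partial_pv$ be its partial derivatives at that point. Let $\cK_\nu$ be the space of multilinear polynomials vanishing there to order at least $\nu$. Put $x_p=u_p-(p-1)=e_0-e_1$.

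Let $S\subseteq P$ have at least $\nu$ elements, and define partners and single primes using $d=D\prod_{p\in S}p$. Define $E_S$ and $E_S'$ as the products over $p\in S$ of the following factors:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
&E_S&E_S'\\\hline
p\text{ is single}&x_p&(p+1)y_p-1\\
p\text{ has partner }p'&u_p-\frac{p-1}{p'-1}u_{p'}&y_p-\frac{p'+1}{p+1}y_{p'}\\
\text{otherwise}&u_p&y_p
\end{array}
\]
The quotient of the two factors is $p-1$ in the first row and $p^2-1$ in the others.

\begin{lemma}\label{lem:adapted}
The $E_S$ form a basis of $\cK_\nu\cap\cM$, and the $E_S'$ form a basis of $\cK_\nu\cap\cM'$.
\end{lemma}

\begin{proof}
The factors involve disjoint sets of variables, and $\nu$ of them vanish at the given point. Their coefficients are $2$-adic integers by the ordering of the primes. The number of sets $S$ is $\dim\cK_\nu$. So it suffices to prove linear independence modulo $2$.

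Number $P$ as $1,2,\dots$ in order, and write $[k]=\{1,\dots,k\}$. Modulo $2$, the monomial with the largest sum of indices in $E_S$ is $\prod_{p\in S}u_p$. In $E_S'$ it is $\prod_{p\in S^-}y_p$, where $S^-$ is $S$ without its single elements. It remains to see that $S\mapsto S^-$ is injective.

For $\nu=0$ no set is moved. For $\nu=1$ the moves are $[k]\mapsto[k-1]$. For $\nu=2$ they are
\begin{gather*}
[k]\mapsto[k-2],\qquad[k+1]\setminus\{i\}\mapsto[k]\setminus\{i\}\quad(i<k),\\
[k]\cup\{j\}\mapsto[k-1]\cup\{j\}\quad(k\geq1,\ j\geq k+2).
\end{gather*}
The three kinds of image omit, respectively, zero, one, and at least two indices below their maximum. So the images of the moved sets are distinct. Each of them either has fewer than $\nu$ elements or is itself moved, so it is not the image of a fixed set.
\end{proof}

Put $f=\val_2D$, and let $q$ run over the odd primes dividing $D$. Define
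\[
b_D^*=b_f\otimes\bigotimes_qb_{q,\val_qD},\qquad\gamma_D=g_2(f)\prod_q(q^2-1),\qquad\bE_d=b_D^*\otimes E_S.
\]
Lemma~\ref{lem:bases} gives $M=\bigoplus_Db_D^*\otimes\cM$ and $M'=\bigoplus_Db_D^*\otimes\gamma_D^{-1}\cM'$, where $\cM$ and $\cM'$ depend on $D$. If $\ba=\sum_Db_D^*\otimes v_D$, then $\deg\ba=\deg v_1$, and for odd $p$ we have
\[
\ba^{(p)}=(\deg v_1)e_0+(\partial_pv_1)x_p+\sum_{j\geq2}(\deg v_{p^j})b_{p,j},\qquad\ba^{(2)}=\sum_f(\deg v_{2^f})b_f.
\]
In particular every $\bE_d$ is balanced. Moreover $L=\bigoplus_Db_D^*\otimes L_D$, where $L_D$ consists of the $v\in8\gamma_D^{-1}\cM'$ satisfying the following conditions:
\begin{itemize}
\item if $D=1$, then $\deg v=0$ and every $\partial_pv$ is even;
\item if $D$ is special or $D=2^{f_0}$, then $\deg v$ is even;
\item if $D$ is any other prime power, then $\deg v\in\Z_2$.
\end{itemize}

\begin{proposition}\label{prop:ker2}
The group $L_D/(L_D\cap\cM)$ is a direct sum of cyclic groups of orders $n_2(d)$, one for each $d\in D_N^F$ of type $D$. A non-trivial summand is generated by $E_S/n_2(d)\in L_D$, with two exceptions. In case \textup{(E1)} the generator is $E_S/n_2(d)+2x_{p_1}$, and in case \textup{(E2)} it is $8\prod_{p\in S}y_p$. All these generators lie in $L^+$ after tensoring with $b_D^*$.
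\end{proposition}

\begin{proof}
Suppose first that
\begin{equation}\label{eq:sum}
L_D=(L_D\cap\cK_\nu)+(L_D\cap\cM).
\end{equation}
By Lemma~\ref{lem:adapted}, the quotient is then generated by the elements $8E_S'/\gamma_D$. These are multiples of the $E_S$, which form part of a basis of $\cM$. This gives the stated orders and generators. We show that \eqref{eq:sum} holds except in the situations of (E1) and (E2), which we treat directly. It is trivial for $\nu=0$.

Let $\nu=1$. We need $L_D\cap\cM$ to contain elements of every degree that occurs in $L_D$. If $D$ is not special, then either $8\mid\gamma_D$, or $D=4=2^{f_0}$ and $4\mid\gamma_D$. The constant polynomial $1$, respectively $2$, then suffices. If $D$ is special, then $\gamma_D$ is a unit. The case $s=0$ is trivial, and for $p_1\equiv3\pmod4$ the element $u_{p_1}$ suffices.

It remains to treat special $D$ when all $p_i\equiv1\pmod4$. Then $\deg L_D$ is generated by the degree of $8y_{p_1}$ if $s=1$, and by that of $8y_{p_1}y_{p_2}$ if $s\geq2$. We have
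\[
E'_{\{p_1\}}=(p_1+1)y_{p_1}-1,\qquad E'_{\{p_1,p_2\}}=(p_2+1)y_{p_1}y_{p_2}-y_{p_1}.
\]
So the quotient is generated by $8y_{p_1}$, by $8y_{p_1}y_{p_2}$ if $s\geq2$, and by the remaining $8E_S'$. The vectors $u_{p_1}$, $u_{p_1}u_{p_2}$ and the remaining $E_S$ are independent modulo $2$. This gives (E2).

Let $D=1$. The map $\partial\colon L_1\to(2\Z_2)^s$ has kernel $L_1\cap\cK_2$, and $\partial(2x_p)$ is twice a standard basis vector. Note that $x_p/(p-1)\equiv1\pmod{2\cM'}$. Hence $2x_p\in L_1$, unless $4\nmid N$ and $p\equiv3\pmod4$. In that case, if $p_2\equiv3\pmod4$, we use $2x_p+x_{p_1}x_{p_2}\in L_1\cap\cM$ instead. If $s=1$, then $L_1\subseteq\cM$.

This proves \eqref{eq:sum} unless $4\nmid N$, $s\geq2$, and $p_1$ is the only prime factor congruent to $3$ modulo $4$. In that case both terms of $x_{p_1}x_{p_2}/n_2(p_1p_2)+2x_{p_1}$ are congruent to $4$ modulo $8\cM'$. So this element lies in $L_1$, and it supplies the missing value of $\partial$. Modulo $\cM$, its double is a unit multiple of $8E'_{\{p_1,p_2\}}$. This gives (E1).

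The last assertion follows from the formulas for the marginals.
\end{proof}

\section{$l$-adic decomposition of the torsion}\label{sec:dec}

\subsection{Extensions of finite abelian groups}
Let $R\subseteq\Lambda$ be free $\Z_l$-modules of the same finite rank. A basis of $R$ is \emph{adapted} if dividing its elements by suitable powers of $l$ gives a basis of $\Lambda$. We call its elements \emph{rows}, and these powers their \emph{orders}.

Let $\varphi$ be a linear map from $R$ to an $\F_l$-vector space. List the rows by non-increasing order. A row is a \emph{pivot} for $\varphi$ if its image is not in the span of the earlier images. The number of pivots of order at least $l^t$ is $\dim\varphi(R\cap l^t\Lambda)$. So the number of pivots of each order does not depend on the adapted basis or on the listing.

\begin{lemma}\label{lem:group}
\textup{(a)} The group $\Lambda/\ker\varphi$ has one cyclic summand for each row. Its order is the order of the row, multiplied by $l$ if the row is a pivot.

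\textup{(b)} Let $\theta$ be a homomorphism from $R$ to a finite abelian $l$-group $U$. Suppose that $\theta(R)\cap l^tU\subseteq\theta(R\cap l^t\Lambda)$ for all $t\geq1$. Then
\[
(\Lambda\oplus U)/\{(x,\theta x):x\in R\}\simeq\Lambda/\ker\theta\ \oplus\ U/\theta(R).
\]
\end{lemma}

\begin{proof}
(a) Subtract earlier pivots from each non-pivot so that its image becomes zero. The basis remains adapted. Then $\ker\varphi$ is spanned by the non-pivots and by $l$ times the pivots.

(b) The group $\Lambda/\ker\theta$ embeds in the left-hand side, with quotient $U/\theta(R)$. Suppose that the class of $x\in\Lambda$ is divisible by $l^t$ in the left-hand side. Then $x=l^ty+z$ with $y\in\Lambda$, $z\in R$ and $\theta z\in l^tU$. By hypothesis $z\in l^t\Lambda+\ker\theta$, so the same holds for $x$. Thus the subgroup is pure, and a pure subgroup of a finite abelian group is a direct summand.
\end{proof}

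Take $U=W[l^\infty]$. Let $\mathbf g_d\in L^+$ be the generators from Section~\ref{sec:ker}. By Proposition~\ref{prop:theta}, the group $T[l^\infty]$ is generated by $U$ and the $\mathfrak s(\mathbf g_d)$, subject to the relations
\[
n_l(d)\,\mathfrak s(\mathbf g_d)+\theta(n_l(d)\mathbf g_d)=0.
\]
So it has the form in Lemma~\ref{lem:group}(b), with one row of order $n_l(d)$ for each $d\in D_N^F$. We denote this row by $\bE_d$. The value of $\theta$ on a row of order $1$ does not affect the group, and we may choose it freely.

\subsection{Odd primes}\label{ssec:odd}
If $l\geq5$, or if $l=3$ and $9\nmid N$, then $\theta=0$. So \eqref{eq:ext} splits at $l$, as Theorem~\ref{thm:main} asserts.

Let $l=3$ and $r\geq2$. Change the signs of the coordinates of $U$ to remove the signs in Proposition~\ref{prop:theta}(b). Then subtract the coordinate at $3^k$ from each coordinate at $3^kc_0$ with $c_0>1$. Only the coordinates $\frac13\omega(\ba_k)$ at $c=3^k$, for $0<k<r$, remain non-zero.

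For $p\neq3$, the numbers $\omega(b_{p,j})$ are $1+p$, $1-p$, and multiples of $p^2-1$. So $\theta$ vanishes on $\bE_d$ unless $d=3^fN_*$. Among these rows, those with $f=1$ or $f=r$ have order $1$, and we give them the value $0$. If $N_*=1$ there are no such rows.

Suppose that $N_*>1$. The rows with $2\leq f<r$ have $b_f=z_f-z_1$. Their images form a basis of the sum-zero hyperplane in $\bigoplus_{0<k<r}\frac13\Z/\Z$. The row with $f=0$ exists exactly when $N_*$ is composite, and its image completes a basis of the whole space. So all these rows are pivots. Their orders are at least $3^{h-1}$, and $3^hU=0$, so Lemma~\ref{lem:group}(b) applies. When $N_*$ is prime, adding all the other coordinates to the one at $3^h$ turns the hyperplane into $\bigoplus_{k\neq h}\frac13\Z/\Z$. In both cases we obtain the values of $\kappa_3$ and $\kappa_3'$ in Definition~\ref{def:kappa}(a).

\subsection{The prime $2$: quadratic symbols}\label{ssec:two}
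Let $l=2$. For $v\in M(N_0)$ put $\chi_2(v)=\sum_mv_m\epsilon(2,m)$. For an odd prime $q$, let $v\in M(N/q^{r_q})$ be the component of $\ba\in M$ along $b_{q,j}$, and put $\chi_{q,j}(\ba)=\sum_mv_m\epsilon(m,q)$. We say that $j$ is \emph{beyond} $k$ if $j<k\leq h$ or $j>k>h$.

\begin{lemma}\label{lem:coord}
After a fixed automorphism of $U$, the following holds for every balanced $\ba\in L\cap M$. The coordinate of $\theta(\ba)$ at an odd prime power $q^j$ is $\frac12\chi_{q,j}(\ba)$. Its coordinate at $2^k$ is
\[
\theta_k'(\ba)=\sum_{j\text{ beyond }k}\Big(\frac{\omega(\ba_j)}8+\frac{|j-k|}2\chi_2(\ba_j)\Big).
\]
All its other coordinates vanish. Moreover,
\begin{equation}\label{eq:inv}
\frac12\sum_q\chi_{q,1}(\ba)=\sum_{j=0}^r\Big(\frac{\omega(\ba_j)}8+\frac j2\chi_2(\ba_j)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Put $j_p=\val_pm$ and $k_p=\val_pc$, so that $\val_qB=(k_q-j_q)_+$ for odd $q$. Since $\ba$ is balanced, we may discard from $Q(c,m)$ every term that depends on at most one $j_p$.

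By quadratic reciprocity, $\frac{1-B}8$ differs from a sum of such terms by
\[
\frac12\sum_{p\neq q}\epsilon(p,q)\val_p(B)\val_q(B),
\]
where the sum is over ordered pairs of odd primes. Also $\val_pA+\val_pB\equiv j_p+k_p\pmod2$. Hence the first three terms of $Q(c,m)$ reduce to $\frac12\sum\epsilon(p,q)(j_p+k_p)(k_q-j_q)_+$, where now $p=2$ is allowed. Discarding again, we may replace $Q(c,m)$ by
\[
\frac12\sum_{q\text{ odd}}\min(j_q,k_q)\,\epsilon(m/q^{j_q},q)+\frac12(k-j)_+\,\epsilon(2,m_0).
\]

Multiply the coordinate at $c$ by $c_0^{-1}$. It is then the sum of the coordinates at the prime powers exactly dividing $c$. Since $w(c')\mid w(c)$ for each such prime power $c'$, we may subtract them. This clears every coordinate that is not at a prime power.

For odd $q$, the forms $e_j\mapsto\min(j,k)$ with $1\leq k\leq r_q$ are a basis of the linear forms on $M_q/2M_q$ that kill $e_0$. So are the coordinate forms of $b_{q,1},\dots,b_{q,r_q}$. This gives the coordinates $\frac12\chi_{q,j}$. The form with $k=r_q$ is $\pr$, which is the coordinate form of $u_q$.

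Since $z_j\equiv e_j\pmod2$, the coordinate at $2^k$ is
\[
\frac18\sum\omega(\ba_j)+\frac12\sum_j(k-j)_+\,\chi_2(\ba_j),
\]
with the first sum as in Proposition~\ref{prop:theta}(c). We have $\sum_j\chi_2(\ba_j)=0$, because $\ba$ is balanced. So \eqref{eq:infty} becomes \eqref{eq:inv}. For $k\leq h$ the coordinate is already $\theta_k'$. For $k>h$ it becomes $\theta_k'$ when we subtract \eqref{eq:inv} and change the sign.
\end{proof}

Identify $(\chi_{q,1})_q$ with the class in $\Br(\Q)[2]$ that has these local invariants at the odd primes $q\mid N$, and that is split at $\infty$ and at all other odd primes. Identify $\chi_{q,j}$, for $j\geq2$, with the coefficient of $[q^j]$. Then $\theta=(\theta',\lambda)$, where $\lambda$ takes values in the space of Definition~\ref{def:B}(b). We write $\inv=\sum_q\chi_{q,1}$ for the invariant at $2$. Call a row \emph{tame} if $\theta'$ and $\inv$ vanish on it.

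Let $Z$ be the span of $z_1,\dots,z_{r-1}$. Its part $Z^0$ of degree zero has the basis $b_f$, $2\leq f<r$. For $\rho=\sum\rho_jz_j\in Z$ and $2\leq k\leq r-2$, put
\[
\alpha_k(\rho)=\sum_{j\text{ beyond }k}\rho_j,\qquad\beta_k(\rho)=\sum_{j\text{ beyond }k}|j-k|\rho_j.
\]
For an odd prime $p\neq p_1$ dividing $N$, write $E_p=u_p-\frac{p-1}{p_1-1}u_{p_1}$. The rows with $d=2^fp_1$ and $d=2^fp$ are $b_f\otimes x_{p_1}$ and $b_f\otimes E_p$.

\begin{proposition}\label{prop:rows}
The presentation of $T[2^\infty]$ can be chosen with the following properties.

\textup{(a)} We have $\lambda(\bE_d)=\lambda(d)$, where the last sentence of Definition~\textup{\ref{def:B}(a)} is ignored. If $r\geq3$, then $\theta(\bE_d)=0$ whenever $\val_2d\in\{1,r\}$.

\textup{(b)} We have $\theta_k'=0$ unless $2\leq k\leq r-2$. If $r\geq4$, every row is tame except possibly those of the following forms, where $\rho\in Z^0$:
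\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|c}
\text{row}&\theta'&\inv\\\hline
\rho\otimes x_{p_1}&\frac{1-p_1}8\alpha(\rho)+\frac{\epsilon(2,p_1)}2\beta(\rho)&\epsilon(2,p_1)\pr(\rho)\\
\rho\otimes E_p,\quad p\not\equiv1,p_1\ (\mathrm{mod}\ 8)&\frac12\beta(\rho)&\pr(\rho)\\
z_1\otimes x_{p_1}x_{p_2},\quad p_2\equiv3\ (\mathrm{mod}\ 4)&\frac12\alpha(z_1)&1
\end{array}
\]
\end{proposition}

\begin{proof}
\emph{Special types.} Let $D$ be special, and let $\ba=b_f\otimes v$ with $v\in L_D\cap\cM$. The number $\omega(v)$ is the constant term of $v$, so it is divisible by $8$. The terms of $Q(c,m)$ that are independent of $j$ contribute nothing, since $\deg b_f=0$. For squarefree $m_0$, both $\epsilon(2,B)$ and $\epsilon(2,AB)$ are affine functions of the $\val_qm_0$ with $q\equiv\pm3\pmod8$. As $\deg v$ is even, $\theta_c(\ba)$ is half of a fixed integral combination of the coefficients in $v$ of these monomials $u_q$.

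Those coefficients are integral on all of $8\cM'$, because $\val_2(q^2-1)=3$. So $\theta$ extends to a homomorphism $L_D\to U$. Adding this homomorphism to $\mathfrak s$ makes $\theta$ vanish on all rows of type $D$. If such a row has $\lambda(d)\neq0$, then $r\leq2$ and $d=2p$ with $p\equiv\pm3\pmod8$. The row then has order $1$, and we give it the value $(0,\lambda(d))$.

\emph{The row $d=p_1p_2$ when $4\nmid N$.} If $p_2\equiv3\pmod4$, this row has order $1$, and again we give it the value $(0,\lambda(d))$. In case (E1) we have $n_2(d)\mathbf g_d\equiv\bE_d\pmod{4M}$. Here $\theta$ is given by $Q$ alone, which kills $4M$. So the value on this row is $\theta(\bE_d)$.

\emph{The remaining rows, and case \textup{(E1)}.} Here $\bE_d\in L\cap M$ is balanced, so Lemma~\ref{lem:coord} applies. Modulo $2$, the vector $\bE_d$ is a sum of pure tensors $\bigotimes_pb_{p,\val_pd'}$. The divisors $d'$ arise from $d$ by replacing any number of primes $p$ by partners $p'$ with $\val_2(p'-1)=\val_2(p-1)$. On such a tensor, $\chi_{q,j}$ vanishes unless $\val_qd'=j$. In that case it equals
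\[
\sum_{p\neq q}\epsilon(p,q)\pr(b_{p,\val_pd'})\prod_{p''\neq p,q}\deg b_{p'',\val_{p''}d'}.
\]
The degree of $b_{p,i}$ is odd only for $i=0$. So this expression vanishes if $d'$ has at least three prime factors, and it equals $\epsilon(p,q)\pr(b_{p,i})$ if $d'=p^iq^j$. For $i\geq1$, we have $\pr(b_{p,i})=1$ exactly when $p^i$ is an odd prime or $2^{f_0}$. Finally, $\langle p,q\rangle$ has invariant $\epsilon(p,q)$ at $q$, and it is split at the odd primes not dividing $pq$. Bilinearity now gives $\lambda(\bE_d)=\lambda(d)$.

Write $\bE_d=b_f\otimes v$. If $D$ has an odd prime factor, then $8\mid\omega(v)$ and $\chi_2(v)=0$. The row is then tame by Lemma~\ref{lem:coord}, which completes the proof of (a). Otherwise $v=E_S$, and $b_f\in Z$ if $r\geq2$. So $\theta_k'=0$ outside the range $2\leq k\leq r-2$, and in that range
\[
\theta'(\bE_d)=\frac{\omega(v)}8\alpha(b_f)+\frac{\chi_2(v)}2\beta(b_f).
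\]
The constant term $\omega(E_S)$ vanishes unless $E_S$ is $x_{p_1}$ or $x_{p_1}x_{p_2}$. Also $\chi_2(E_S)=0$ if $\#S\geq2$, and $\chi_2(x_{p_1})=\epsilon(2,p_1)$. By the ordering of the primes, $\chi_2(E_p)=1$ exactly when $p\not\equiv1,p_1\pmod8$. Together with \eqref{eq:inv}, this gives the table.
\end{proof}

Suppose that $\theta'=0$. This holds if $16\nmid N$, and also if $H$ is trivial. Then $\theta(R)$ is a subspace of dimension $\#\cB$ in a direct summand of $U$ that is killed by $2$. In particular $\theta(R)\cap2U=0$. The pivots are the rows indexed by $\cB$, so Lemma~\ref{lem:group} gives Theorem~\ref{thm:main} at $l=2$ in this case.

\subsection{The prime $2$: levels divisible by $16$}\label{ssec:16}
Let $r\geq4$ and $H\neq\{1\}$. The forms $(\alpha_k)_k$ are related by a unitriangular matrix to the coordinates $\rho_j$ with $j\neq h,h+1$. The same is true of the forms $(\beta_k)_k$.

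We first check the hypothesis of Lemma~\ref{lem:group}(b). We have $2^hU=0$. By Proposition~\ref{prop:rows}(a), a row with $\theta\neq0$ has $\val_2d\notin\{1,r\}$. Its order is therefore at least $2^{h-1}$, with one exception: if $r=2h$ and $p_1\equiv3\pmod4$, then the row $d=2^hp_1$ has order $2^{h-2}$. So we need only consider this case, with $t=h-1$. The group $\theta(R)\cap2^{h-1}U$ lies in the subgroup of order $2$ in the coordinate $2^h$. That subgroup is generated by the image of $2(z_{h-1}-z_h)\otimes x_{p_1}\in R\cap2^{h-1}\Lambda$. Hence
\[
T[2^\infty]\simeq\Lambda/\ker\theta\ \oplus\ U/\theta(R).
\]

\smallskip
\noindent\textbf{Case 1: $H=\{1,5\}$.} All rows outside $Z^0\otimes x_{p_1}$ are tame. On $\rho\otimes x_{p_1}$ we have $\lambda=\pr(\rho)\langle2,p_1\rangle$, $\inv=\pr(\rho)$ and
\[
\theta_k'=\frac12\sum_{j\text{ beyond }k}(|j-k|-1)\rho_j.
\]
This vanishes for $k=2$ and $k=r-2$. So if $r\leq5$, then $\theta'=0$ and we are done.

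Let $r\geq6$. The sums for $3\leq k\leq r-3$ are related by a unitriangular matrix to the $\rho_j$ with $j\notin\{h-1,h,h+1,h+2\}$. For the rows in $Z^0\otimes x_{p_1}$, use the adapted basis given by
\[
z_h-z_{h+2},\qquad z_{h+1}-z_{h-1},\qquad z_f-z_1\quad(2\leq f<r,\ f\neq h,h+1).
\]
The first two rows lie in $\ker\theta$. The images of the other $r-4$ rows form a basis of
\[
\bigoplus_{k=3}^{r-3}\tfrac12\Z/\Z\ \oplus\ \F_2\langle2,p_1\rangle.
\]
This space meets the span of the images of the tame rows trivially. So these $r-4$ rows are pivots, and they do not affect which tame rows are pivots. For the same reason $2^{f_0}p_1\in\cB$, which accounts for one of them. The others give $\kappa_2$. Finally $\theta(R)=\bigoplus_{k=3}^{r-3}\frac12\Z/\Z\oplus\lambda(R)$ with $\dim\lambda(R)=\#\cB$, which gives $\kappa_2'$.

\smallskip
In the remaining cases $p_1\equiv3\pmod4$. For the rows in $Z^0\otimes x_{p_1}$, use the adapted basis given by $b_h'=z_h-z_{h+1}$, and by $b_f'=z_f-z_1$ for $2\leq f<r$ with $f\neq h$. Then
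\[
\theta(b_h'\otimes x_{p_1})=(0,\langle2,p_1\rangle),\qquad\theta(2b_f'\otimes x_{p_1})=(\tfrac12\alpha(b_f'),0)\quad(f\neq h).
\]
The vectors $\frac12\alpha(b_f')$ form a basis of $V=\bigoplus_{k=2}^{r-2}\frac12\Z/\Z$. Hence $\theta'$ maps $Z^0\otimes x_{p_1}$ onto $\bigoplus_{k=2}^{r-2}\frac14\Z/\Z$. Since $\lambda(Z^0\otimes x_{p_1})$ is generated by $\langle2,p_1\rangle$, we get
\[
\theta(R)=\bigoplus_{k=2}^{r-2}\tfrac14\Z/\Z\ \oplus\ \lambda(R),\qquad\dim\lambda(R)=\#\cB.
\]
This gives $\kappa_2'$.

The map $2\theta$ kills all rows other than the $b_f'\otimes x_{p_1}$ with $f\neq h$. So $R_1=\ker2\theta$ has an adapted basis obtained by doubling these rows. On this basis, $\lambda$ takes exactly the values $\lambda(d)$ of Definition~\ref{def:B}, now including the last sentence of part~(a). The doubled rows have $\lambda=0$, so the pivots for $\lambda$ are indexed by $\cB$. By Lemma~\ref{lem:group}(a), it remains to compare the pivots for $\theta$ and for $\lambda$ on $R_1$.

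\smallskip
\noindent\textbf{Case 2: $H=\{1,3\}$ or $\{1,7\}$.} No row $\rho\otimes E_p$ appears in the table. Among the rows on which $\theta$ may be non-zero, $b_h'\otimes x_{p_1}$ has the smallest order, so we list it last.

The other non-tame rows are the doubled rows and possibly $z_1\otimes x_{p_1}x_{p_2}$. Their images under $(\theta',\inv)$ are independent. So they are all pivots for $\theta$, and the row $z_1\otimes x_{p_1}x_{p_2}$, if it is among them, is also a pivot for $\lambda$. They do not affect which of the tame rows before the last row are pivots, for either map. The last row is a pivot for $\theta$ if and only if it is one for $\lambda$, because the span of the earlier images contains $V$.

Thus the pivots for $\theta$ are those for $\lambda$ together with the doubled rows. The orders of the latter are multiplied by $4$ in total, as required.

\smallskip
\noindent\textbf{Case 3: $\#H=4$.} By the ordering of the primes, every odd $p\mid N$ with $p\not\equiv1,p_1\pmod8$ satisfies $p\equiv\pm3\pmod8$. So the row $b_f\otimes E_p$ has order $[g_2(f)]_2$ for each such $p$.

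Define $\iota\colon Z\to Z^0$ by $\iota z_j=z_j-z_{j+1}$ for $j\leq h$, and $\iota z_j=z_j-z_{j-1}$ for $j>h$. Then
\[
\beta(\iota\rho)=\alpha(\rho),\qquad\pr(\iota\rho)\equiv\deg\rho\pmod 2,\qquad\iota(Z\cap2^{t+1}M_2')\subseteq2^tM_2'.
\]
Consequently the following operations keep the basis of $R_1$ adapted, and they make the modified rows tame:
\begin{itemize}
\item add $b_f\otimes E_{p_*}$ to $b_f\otimes E_p$, for each $p\neq p_*$ with $p\not\equiv1,p_1\pmod8$;
\item add $\iota b_f'\otimes E_{p_*}$ to $2b_f'\otimes x_{p_1}$, for each $f\neq h$;
\item add $\iota z_1\otimes E_{p_*}$ to $z_1\otimes x_{p_1}x_{p_2}$, if $p_2\equiv3\pmod4$;
\item add $b_h'\otimes E_{p_*}$ to $b_h'\otimes x_{p_1}$, if $p_1\equiv3\pmod8$.
\end{itemize}
The only non-tame rows are now the $b_f\otimes E_{p_*}$. The map $(\beta,\pr)$ is injective on $Z^0/2Z^0$, so they are all pivots for $\theta$. Only the one with $f=f_0$ is a pivot for $\lambda$, since the others have $\lambda=0$. A tame row is a pivot for $\theta$ if and only if it is one for $\lambda$.

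So in addition to the factors $2$ coming from $\cB$, there is a factor $2$ for each $d=2^fp_*$ with $f\neq f_0$. The passage from $R$ to $R_1$ contributed a factor $2$ for each $d=2^fp_1$ with $f\neq h$. These are the values of $\kappa_2$, and the proof of Theorem~\ref{thm:main} is complete.

\section{Other cuspidal moduli}\label{sec:moduli}

\begin{theorem}\label{thm:moduli}
Let $\Sigma$ be a non-empty set of divisors of $N$, let $\mathbf n=\sum_{c\in\Sigma}P_c$, and put $s_p=r_p+1-\#\val_p(\Sigma)$. For every odd prime $l$ with $l^2\nmid N$,
\[
J_0(N)_{\mathbf n}(\Q)[l^\infty]\simeq\bigoplus_{d\in D_N^F}\Z/n_l(d)\Z\ \oplus\ \bigoplus_{p\mid N}\bigoplus_{j=1}^{s_p}\Z/n_l(p^j)\Z.
\]
\end{theorem}

\begin{proof}
The analogue of \eqref{eq:seq} for $\mathbf n$ is its push-out along the projection to $(\bigoplus_{c\in\Sigma}K_c^\times)/\Q^\times$. Each $K_c$ is Galois over $\Q$ and has no root of unity of order $l$. By inflation and restriction, $\Q^\times/\Q^{\times l^t}\to K_c^\times/K_c^{\times l^t}$ is injective for every $t$. In particular $(\bigoplus_{c\in\Sigma}K_c^\times)/\Q^\times$ has no $l$-torsion, so the group we want is the kernel of the connecting map on $C(N)[l^\infty]$.

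Up to sign, this map sends the class of $\ba$, with $n\ba\in L_\eta$, to the tuple of leading coefficients of $\eta^{n\ba}$ tensored with $1/n$ \cite[Lemma 2.3.1]{YY}. By Proposition~\ref{prop:lead}, \eqref{eq:sigma} and the injectivity above, the kernel is given by one condition for each $p$: the class of $\sigma_p(k)$ in $\Q_l/\Z_l$ is the same for all $k\in\val_p(\Sigma)$.

In the decomposition of Proposition~\ref{prop:kerodd}, the condition at $p$ involves only the summands $d=p^j$. The marginal identifies their sum with
\[
\bigoplus_{j\geq1}\big(n_l(p^j)^{-1}\Z_l/\Z_l\big)\,b_{p,j}\ \subseteq\ M_p^0\otimes\Q_l/\Z_l,
\]
where $M_p^0$ is the part of degree zero. In the basis $e_i-e_{i-1}$ of $M_p^0$, the coordinates are $\xi_i=\sigma_p(i-1)-\sigma_p(i)$. The condition says that $\sum_{k<i\leq k'}\xi_i=0$ for consecutive elements $k<k'$ of $\val_p(\Sigma)$. It cuts out $K\otimes\Q_l/\Z_l$, where $K$ is a direct summand of $M_p^0$ of rank $s_p$. This proves the claim at $p$ if $s_p=0$ or $r_p=1$.

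Otherwise $p\neq l$. Then $n_l(p^j)=n_l(p^2)$ for all $j\geq2$, and $n_l(p)$ divides this number. The coefficient of $b_{p,1}$ is $\sum_i(-1)^i\xi_i$. Since $s_p>0$, the module $K$ contains a basis vector $e_i-e_{i-1}$ or the difference of two consecutive ones. So this coefficient takes a unit value on $K$. The subgroup cut out is therefore $\Z/n_l(p)\Z\oplus(\Z/n_l(p^2)\Z)^{s_p-1}$.
\end{proof}

\end{document}
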